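\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp Stability Thresholds for Self-Consistent Transfer Operators via Cone Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-consistent transfer operators of mean-field coupled expanding maps at arbitrary coupling strength. A fixed point is exponentially stable if and only if the operator is an order preserving strict contraction on a suitable cone, and if and only if its differential has spectral radius less than one. This holds for $C^{2+\alpha}$ maps, while for $C^2$ maps uniqueness of the fixed point can fail at every positive coupling. For $x\mapsto kx$ with a coupling of zero mean, we find the optimal bounds on the coupling for local stability ($k\ge3$) and for global stability ($k\ge2$) of Lebesgue measure. The global result uses cones defined by a cross-ratio inequality, and gives the exact onset of bistability for sinusoidal couplings.
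\end{abstract}

\tableofcontents

\section{Introduction}

Infinitely many maps coupled through a mean field are described by a self-consistent transfer operator (STO). This is a nonlinear map on probability measures, and its attracting fixed points are the observable equilibria; see \cite{T} for a survey. Weakly coupled expanding maps have a unique attracting fixed density \cite{K,BKST,ST,G}. At stronger coupling several equilibria can coexist \cite{BKZ,ST2,BL}, and one wants to know for which couplings a given equilibrium is stable.

Castorrini, Galatolo and Tanzi \cite{CGT} approach this question through order preservation on Birkhoff cones. For a $C^3$ expanding circle map $f$ and a $C^3$ coupling $\delta H$, they obtain an attracting fixed point when $|\delta|$ is small \cite[Theorem 4.1]{CGT}. For $f(x)=kx$ and $\int H(x,y)\,dy=0$, they prove local stability of Lebesgue measure in the explicit range
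\begin{equation}\label{Eq:Old}
|\delta|\max_{i=1,2}\max_x\|\partial_1^iH(x,\cdot)\|_{L^1}<2(k-1)
\end{equation}
\cite[Proposition 4.8]{CGT}. We replace these sufficient conditions by sharp ones.

First, we remove the smallness of $\delta$. Theorem \ref{Thm:Main} shows that an order preserving cone contraction exists exactly when the fixed point is exponentially stable, and exactly when the differential has spectral radius $\rho<1$. In that case the fixed point attracts a whole $L^1$ ball of densities. The theorem holds in any dimension and for $C^{2+\alpha}$ data. On the circle, for maps of degree at least two, it applies to every fixed point with a continuous positive density. The regularity cannot be lowered to $C^2$ in the weak coupling statement (Proposition \ref{Prop:C2}).

Second, we determine the best constant in \eqref{Eq:Old} for every $k\ge3$. It is $4k$ for even $k$ and $4(k-1/k)$ for odd $k$ (Theorem \ref{Thm:Local}).

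Third, we find the optimal range of \emph{global} stability in the same class. Lebesgue measure attracts every density when $|\delta|\,\|\partial_1^2H\|_\infty<4(1-1/k)$, and the constant cannot be increased (Theorem \ref{Thm:Global}). For the coupling $\sin 2\pi x\cos 2\pi y$ of \cite[Example 4.10]{CGT}, and for the Kuramoto coupling $\sin2\pi(y-x)$, the sharp bound is $2\pi|\delta|<1-1/k$. These ranges extend up to the point where expansion is lost. To reach it we use a family of cones, modelled on the cross-ratio estimates of one-dimensional dynamics \cite{MS}, each of which the STO maps into a smaller one.

Linearised stability of STOs has been studied before. That $\rho<1$ implies local exponential convergence is the main result of \cite{CGTd}, where it is applied to $C^4$ circle maps. Bahsoun and Liverani \cite{BL} study local stability in an abstract setting, and decide which fixed points are physical in an Anosov example. What Theorem \ref{Thm:Main} adds is the equivalence with cone contraction, the $L^1$ basin and the lower regularity. Global results beyond weak coupling were obtained in \cite{BKZ} for a family of piecewise fractional linear maps, and in \cite{CGTr} for contractions with a rank-based coupling.

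Two questions are left open. For $k=2$ we only show that the best constant in \eqref{Eq:Old} lies in $[16/3,8]$. When $\rho=1$ we exclude exponential stability, but not slower convergence.

\section{Cones Adapted to a Fixed Point}

Let $\mc V$ be a closed convex cone in a Banach space, with $\mc V\cap(-\mc V)=\{0\}$. We write $\phi\le_{\mc V}\psi$ if $\psi-\phi\in\mc V$. The Hilbert metric is
\[
d_{\mc V}(\phi,\psi)=\inf\{\log(b/a):\ a,b>0,\ a\psi\le_{\mc V}\phi\le_{\mc V}b\psi\}.
\]
We use the following case of Birkhoff's theorem \cite{B}: if $\mc V'\subset\mc V$ is a convex subcone of finite $d_{\mc V}$-diameter $\Delta$, then $d_{\mc V}\le\tanh(\Delta/4)\,d_{\mc V'}$ on $\mc V'\setminus\{0\}$.

The next proposition produces order preservation from contraction in a norm. Its last step is the argument of \cite[Proposition 2.7]{CGT}; see also \cite{LN}.

\begin{proposition}\label{Prop:Cone}
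Consider a Banach space $\R h\oplus\mc B$, an equivalent norm $\|\cdot\|_*$ on $\mc B$, and the cones
\[
\mc V_r=\{th+u:\ u\in\mc B,\ \|u\|_*\le rt\}.
\]
Let $\mc U\ni h$ be a convex subset of $\{h+u:\|u\|_*\le\epsilon\}$. Let $\mc T:\mc U\to\mc U$ fix $h$ and satisfy $\|\mc T\phi-\mc T\psi\|_*\le\theta\|\phi-\psi\|_*$. Suppose that $\epsilon<r$ and $r':=\theta(r+2\epsilon)<r$. Then the homogeneous extension of $\mc T$ to $U=\bigcup_{t>0}t\,\mc U$ preserves $\le_{\mc V_r}$ and is a strict contraction of $d_{\mc V_r}$.
\end{proposition}

\begin{proof}
Let $h+u,h+v\in\mc U$ have images $h+u',h+v'$. Suppose that $s(h+v)\le_{\mc V_r}t(h+u)$ with $s,t>0$, that is, $\|tu-sv\|_*\le r(t-s)$. Then $s\|u-v\|_*\le(r+\epsilon)(t-s)$, and so
\[
\|tu'-sv'\|_*\le s\|u'-v'\|_*+(t-s)\|u'\|_*\le r'(t-s).
\]
Thus $\mc T$ carries the order of $\mc V_r$ to that of $\mc V_{r'}$, and $d_{\mc V_{r'}}(\mc T\phi,\mc T\psi)\le d_{\mc V_r}(\phi,\psi)$. Since $d_{\mc V_r}(h+u,h)=\log\frac{r+\|u\|_*}{r-\|u\|_*}$, the cone $\mc V_{r'}$ has finite diameter in $\mc V_r$. Birkhoff's theorem concludes the proof.
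\end{proof}

\section{Differential and Increments of the STO}\label{Sec:Diff}

Fix $0<\beta<\alpha<1$. We write $\|\cdot\|_s$ for the norm of the H\"older space $C^s(\T^d)$, and $\mc B$ for the space of $C^\beta$ functions of zero mean. A \emph{density} is a probability density in $L^1$. The transfer operator of a map $S$ is denoted by $L_S$.

\begin{definition}
Let $f\in C^{2+\alpha}(\T^d,\T^d)$ and $\delta\in\R$. Let $H:\T^d\times\T^d\to\R^d$ be measurable with $\sup_y\|H(\cdot,y)\|_{2+\alpha}<\infty$. For a density or probability measure $\phi$, put
\[
V\phi=\delta\int H(\cdot,y)\phi(y)\,dy,\qquad g_\phi=\mathrm{id}+V\phi,\qquad T_\phi=f\circ g_\phi,\qquad L_\phi=L_{T_\phi}.
\]
The STO is $\mc T\phi=L_\phi\phi$, extended by $\mc T(t\phi)=t\,\mc T\phi$ for $t>0$.
\end{definition}

A local diffeomorphism $T$ is \emph{expanding} if $\|(DT^n)^{-1}\|\le C\sigma^{-n}$ for some $\sigma>1$. We recall the standard facts about such maps that we need (see \cite[Chapter 2]{Ba} and \cite{KL}). An expanding $T\in C^{2+\alpha}$ has a unique invariant density, which is positive and $C^{1+\alpha}$. Let $\mc N$ be the set of maps in a given bounded subset of $C^{2+\alpha}$ that are sufficiently $C^2$-close to $T$. There are $C_0\ge1$ and $\lambda<1$ such that, for all $n\ge0$ and $S_1,\dots,S_n\in\mc N$,
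\begin{equation}\label{Eq:LY}
\|L_{S_n}\cdots L_{S_1}u\|_s\le C_0\lambda^n\|u\|_s+C_0\Big|\int u\Big|,\qquad s\in\{\beta,\alpha,1+\alpha\}.
\end{equation}
Moreover,
\begin{equation}\label{Eq:Cont}
\|L_S-L_T\|_{C^\alpha\to C^\beta}\to0\qquad\text{as $S\to T$ in $C^2$, $S\in\mc N$.}
\end{equation}
Indeed, comparing inverse branches gives $\|L_S-L_T\|_{C^\beta\to C^0}\to0$, and \eqref{Eq:Cont} follows by interpolation. The compositions satisfy a uniform Lasota--Yorke inequality with weak norm $L^1$, and $L_T$ has a spectral gap. Hence products of a fixed large length contract functions of zero mean, which gives \eqref{Eq:LY}.

Let now $h$ be a fixed density of $\mc T$ such that $T_h$ is expanding. Take $\mc N$ around $T_h$, containing $T_\phi$ for all densities $\phi$ that are $L^1$-close to $h$. For such $\phi$ and $\psi$, with $\psi\in C^{1+\alpha}$, set $\phi_t=\psi+t(\phi-\psi)$ and
\[
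K_{\phi,\psi}u=-\int_0^1\diverg L_{\phi_t}\big[\psi\,(Df\circ g_{\phi_t})\,Vu\big]\,dt,
\]
where $L_{\phi_t}$ acts on each component. The \emph{differential} of $\mc T$ at $h$ is
\[
D=L_h+K,\qquad K=K_{h,h}.
\]
Fix $R=C_0(\|h\|_{1+\alpha}+2)$. For small $\epsilon>0$, let $\mc D_\epsilon$ be the set of operators $L_\phi+K_{\phi,\psi}$, where $\phi,\psi$ are densities within $L^1$ distance $\epsilon$ of $h$ and $\|\psi\|_{1+\alpha}\le R$. These operators preserve $\mc B$.

\begin{lemma}\label{Lem:Incr}
For $\phi,\psi$ as above,
\begin{equation}\label{Eq:Incr}
\mc T\phi-\mc T\psi=(L_\phi+K_{\phi,\psi})(\phi-\psi),\qquad\|K_{\phi,\psi}u\|_\alpha\le C|\delta|\,\|u\|_{L^1}.
\end{equation}
Furthermore, $\sup_{D'\in\mc D_\epsilon}\|D'-D\|_{C^\alpha\to C^\beta}\to0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
For a smooth test function $\chi$,
\[
\frac d{dt}\int(\chi\circ T_{\phi_t})\,\psi=\int\nabla\chi\cdot L_{\phi_t}\big[\psi\,(Df\circ g_{\phi_t})\,V(\phi-\psi)\big].
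\]
Integrating by parts, and then in $t$, gives $(L_\phi-L_\psi)\psi=K_{\phi,\psi}(\phi-\psi)$. This proves the identity.

For $\|u\|_{L^1}\le1$, the vector fields $L_{\phi_t}[\psi\,(Df\circ g_{\phi_t})Vu]$ have $C^{1+\alpha}$ norm at most $C|\delta|$, which gives the bound. As $\epsilon\to0$ they converge in $C^0$ to $L_h[h\,(Df\circ g_h)Vu]$, uniformly in $u$ and $t$. By interpolation they converge in $C^{1+\beta}$. Hence $\|K_{\phi,\psi}-K\|_{L^1\to C^\beta}\to0$, and we conclude by \eqref{Eq:Cont}.
\end{proof}

By \eqref{Eq:Incr}, $K$ is compact on $\mc B$. By \eqref{Eq:LY}, $L_h$ has spectral radius at most $\lambda$ on $\mc B$. So the spectrum of $D$ on (the complexification of) $\mc B$ in $\{|\zeta|>\lambda\}$ consists of isolated eigenvalues of finite multiplicity. The corresponding eigenfunctions satisfy
\begin{equation}\label{Eq:Eigen}
u=\sum_{j\ge0}\zeta^{-j-1}L_h^jKu\in C^\alpha .
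\end{equation}
We write $\rho$ for the spectral radius of $D$ on $\mc B$.

The elements of $\mc D_\epsilon$ need not be close to $D$ in the operator norm of $\mc B$. Their long products, however, are close to the powers of $D$.

\begin{lemma}\label{Lem:Prod}
For every $N$ there is $\epsilon>0$ such that
\[
\|D_N\cdots D_1-D^N\|_{\mc B\to\mc B}\le5C_0\lambda^N\qquad\text{for all }D_1,\dots,D_N\in\mc D_\epsilon .
\]
\end{lemma}

\begin{proof}
Write $D_j=L_j+K_j$ and $E=D_N\cdots D_1-D^N$. We have
\[
D_N\cdots D_1=L_N\cdots L_1+\sum_{j=1}^NL_N\cdots L_{j+1}K_jD_{j-1}\cdots D_1,
\]
and likewise for $D^N$. The $D_j$ are uniformly bounded on $L^1$, so \eqref{Eq:LY} and \eqref{Eq:Incr} give
\[
\|Eu\|_\beta\le2C_0\lambda^N\|u\|_\beta+C_N\|u\|_{L^1},\qquad u\in\mc B,
\]
with $C_N$ independent of $\epsilon$. Also $E=\sum_jD_N\cdots D_{j+1}(D_j-D)D^{j-1}$, and $D$ is bounded on $C^\alpha$. By Lemma \ref{Lem:Incr},
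\begin{equation}\label{Eq:E}
\|E\|_{C^\alpha\to C^\beta}\to0\qquad\text{as }\epsilon\to0 .
\end{equation}
Let $u\in\mc B$ with $\|u\|_\beta\le1$, and let $u_\eta$ be its mollification at scale $\eta$. Then $\|u-u_\eta\|_\beta\le2$, $\|u-u_\eta\|_{L^1}\le\eta^\beta$ and $\|u_\eta\|_\alpha\le C_\eta$. Hence
\[
\|Eu\|_\beta\le4C_0\lambda^N+C_N\eta^\beta+C_\eta\|E\|_{C^\alpha\to C^\beta}.
\]
Choose first $\eta$ and then $\epsilon$ small.
\end{proof}

\section{Expanding Coupled Maps at Arbitrary Coupling}

\subsection{A necessary and sufficient condition for stability}

\begin{theorem}\label{Thm:Main}
Let $\delta\in\R$, and let $h$ be a fixed density of $\mc T$ with $T_h$ expanding. The following are equivalent.
\begin{itemize}
\item[(a)] $\rho<1$.
\item[(b)] There are $C>0$ and $\theta<1$ such that $\|\mc T^n\phi-h\|_\beta\le C\theta^n\|\phi-h\|_\beta$ for all $n$ and all densities $\phi$ in a $C^\beta$ neighbourhood of $h$.
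\item[(c)] There are a closed convex cone $\mc V\subset C^\beta$ of nonnegative functions with $h$ in its interior, and a $\mc T$-invariant convex subcone $U$ containing a $C^{1+\alpha}$ neighbourhood of $h$, such that $\mc T|_U$ preserves $\le_{\mc V}$ and is a strict contraction of $d_{\mc V}$.
\end{itemize}
When these hold, every density $\phi$ in some $L^1$ ball around $h$ satisfies
\[
\sup_n\|\mc T^n\phi-h\|_{L^1}\le C\|\phi-h\|_{L^1},\qquad\|\mc T^n\phi-h\|_{L^1}\to0,
\]
and satisfies the estimate in (b) if $\phi\in C^\beta$.

If $\rho>1$, there are $\epsilon>0$ and a smooth $u\in\mc B$ such that, for all small $t>0$, the orbit of $h+tu$ leaves the $L^1$ ball of radius $\epsilon$ around $h$.
\end{theorem}

On the circle, the hypothesis on $T_h$ is automatic for the fixed points of interest.

\begin{lemma}
Let $d=1$ and $|\deg f|\ge2$. If $h$ is a continuous positive fixed density of $\mc T$, then $T_h$ is expanding.
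\end{lemma}

\begin{proof}
Put $T=T_h$. Invariance gives $\int_{T(I)}h\ge\int_Ih$ for every arc $I$. Shrinking $I$ to a point shows that $T'$ does not vanish. So $T$ is a covering of degree $\deg f$, and
\[
h(Tx)=\sum_{Ty=Tx}\frac{h(y)}{|T'(y)|}>\frac{h(x)}{|T'(x)|}.
\]
By compactness, $|T'|\,h\circ T\ge\sigma h$ for some $\sigma>1$. Therefore $|(T^n)'|\ge\sigma^n\min h/\max h$.
\end{proof}

The proof of the theorem has three steps. Under (a), Lemma \ref{Lem:Prod} gives a norm that every element of $\mc D_\epsilon$ contracts; this is the extremal norm construction of Rota and Strang \cite{RS}. The converse implications follow by linearising along smooth directions. The last statement follows from an invariant unstable cone.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
\emph{Step 1: consequences of (a).} Choose $N$ with $\|D^N\|+5C_0\lambda^N<1$, and take $\epsilon$ from Lemma \ref{Lem:Prod}. Then there are $C>0$ and $\theta\in(0,1)$ such that
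\begin{equation}\label{Eq:JSR}
\|D_n\cdots D_1\|_{\mc B\to\mc B}\le C\theta^n\qquad\text{for all $n$ and all }D_j\in\mc D_\epsilon .
\end{equation}
For a density $\phi_0$, put $\phi_n=\mc T^n\phi_0$, $L_n=L_{\phi_n}$ and $K_n=K_{\phi_n,h}$. Write
\[
\phi_n-h=r_n+s_n,\qquad r_n=L_{n-1}\cdots L_0(\phi_0-h).
\]
As long as the orbit stays in the $L^1$ ball of radius $\epsilon$, \eqref{Eq:Incr} gives $s_0=0$ and $s_{n+1}=(L_n+K_n)s_n+K_nr_n$. Hence
\[
\|s_n\|_\beta\le C\sum_{j<n}\theta^{n-1-j}\|r_j\|_{L^1},\qquad\|r_j\|_{L^1}\le\|\phi_0-h\|_{L^1}.
\]
Thus $\|\phi_n-h\|_{L^1}\le C\|\phi_0-h\|_{L^1}$. By induction, the orbit never leaves the ball if $\|\phi_0-h\|_{L^1}$ is small enough. Approximating $\phi_0-h$ in $L^1$ by elements of $\mc B$ and using \eqref{Eq:LY}, we get $r_n\to0$ in $L^1$. So $s_n\to0$ as well. If $\phi_0\in C^\beta$, then \eqref{Eq:Incr} and \eqref{Eq:JSR} give the estimate in (b).

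To obtain (c), define
\[
\|u\|_*=\sup\{\theta^{-n}\|D_n\cdots D_1u\|_\beta:\ n\ge0,\ D_j\in\mc D_\epsilon\}.
\]
This is an equivalent norm on $\mc B$ that dominates $\|\cdot\|_\beta$. Every element of $\mc D_\epsilon$ contracts it by the factor $\theta$. For $\epsilon'\le\epsilon$, let $\mc U$ be the set of densities $\phi$ such that $\|\phi-h\|_*\le\epsilon'$ and
\begin{equation}\label{Eq:Ball}
\|L_{S_n}\cdots L_{S_1}\phi\|_{1+\alpha}\le R\qquad\text{for all $n\ge0$ and all }S_j\in\mc N .
\end{equation}
The set $\mc U$ is convex, and by \eqref{Eq:LY} it contains all densities that are $C^{1+\alpha}$-close to $h$. By \eqref{Eq:Incr}, $\mc T$ contracts $\|\cdot\|_*$ on $\mc U$ by the factor $\theta$. It also preserves \eqref{Eq:Ball}, so $\mc T\mc U\subset\mc U$. Now apply Proposition \ref{Prop:Cone} with $r=\min h$ and $\epsilon'$ small. This choice of $r$ makes the elements of $\mc V_r$ nonnegative.

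\emph{Step 2: each of (b) and (c) implies (a).} Both imply that there are $C>0$ and $\theta<1$ such that, for each smooth $u\in\mc B$ and all small $t>0$,
\begin{equation}\label{Eq:Star}
\|\mc T^n(h+tu)-h\|_\infty\le C\theta^nt\|u\|_\beta\qquad(n\ge0).
\end{equation}
For (b) this is clear. For (c), we have $d_{\mc V}(h+tu,h)\le Ct\|u\|_\beta$ because $h$ is an interior point of $\mc V$. Also $|\phi-h|\le(e^{d_{\mc V}(\phi,h)}-1)h$ for densities $\phi\in\mc V$, because $\mc V$ consists of nonnegative functions. Together with the contraction, these give \eqref{Eq:Star}.

Fix $n$. By \eqref{Eq:Incr}, $\mc T^n(h+tu)-h=tD_n\cdots D_1u$ with $D_j\in\mc D_{O(t)}$. Letting $t\to0$ and using \eqref{Eq:E}, we obtain $\|D^nu\|_\infty\le C\theta^n\|u\|_\beta$. Every $C^\alpha$ function is a $C^\beta$ limit of smooth ones, so this bound extends to the eigenfunctions \eqref{Eq:Eigen}. Hence there is no eigenvalue with $|\zeta|\ge1$.

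\emph{Step 3: $\rho>1$.} Choose $1<\rho_-<\rho_+<\rho$ such that $D$ has no spectrum with modulus in $[\rho_-,\rho_+]$. Let $u=u^++u^-$ be the corresponding spectral decomposition of $\mc B$, so that
\[
\|D^Nu^+\|_\beta\ge c\rho_+^N\|u^+\|_\beta,\qquad\|D^Nu^-\|_\beta\le C\rho_-^N\|u^-\|_\beta .
\]
Take $N$ large and $\epsilon$ as in Lemma \ref{Lem:Prod}. Then every product of $N$ elements of $\mc D_\epsilon$ preserves the set $\{\|u^-\|_\beta\le\|u^+\|_\beta\}$, and at least doubles $\|u^+\|_\beta$ on it. This set contains a smooth $u\ne0$: mollify the real or imaginary part of a leading eigenfunction.

Suppose that the orbit of $h+tu$ stays in the $L^1$ ball of radius $\epsilon$. Then it is unbounded in $C^\beta$ by \eqref{Eq:Incr}, and bounded in $C^\beta$ by \eqref{Eq:LY}. This is a contradiction.
\end{proof}

\subsection{Weak coupling and the regularity threshold}

We now recover \cite[Theorem 4.1]{CGT}, in any dimension, with less regularity and with a global basin.

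\begin{corollary}\label{Cor:Weak}
If $f$ is expanding and $|\delta|$ is small, then $\mc T$ has a fixed density that satisfies (a)--(c) and attracts every density in $L^1$.
\end{corollary}

\begin{proof}
For small $|\delta|$, all the maps $T_\phi$ lie in a fixed set $\mc N$ around $f$. The densities satisfying \eqref{Eq:Ball} with $R=2C_0$ form a nonempty convex invariant set. It is compact in $C^0$ and $\mc T$ is continuous on it, so Schauder's theorem gives a fixed point $h$.

Now \eqref{Eq:Incr} holds with $\psi=h$ for every density $\phi$, with $C$ independent of $\delta$. By \eqref{Eq:Eigen}, an eigenfunction with $|\zeta|\ge1$ satisfies $\|u\|_{L^1}\le C|\delta|\|u\|_{L^1}$. Hence (a) holds for small $|\delta|$. In the notation of Step 1,
\[
\phi_n-h=r_n+\sum_{j<n}L_{n-1}\cdots L_{j+1}K_j(\phi_j-h),\qquad\|r_n\|_{L^1}\to0 .
\]
So $\limsup\|\phi_n-h\|_{L^1}\le C|\delta|\limsup\|\phi_n-h\|_{L^1}$, and the limit is zero.
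\end{proof}

The corollary is false for $\alpha=0$.

\begin{proposition}\label{Prop:C2}
There are a $C^2$ expanding circle map $f$ and a coupling $H(x,y)=\psi(y)$, with $\psi\in C^2$, such that for every $\delta>0$ the STO has at least two fixed points with positive Lipschitz densities.
\end{proposition}

\begin{proof}
Let $X$ be a small open ball around $1$ in $C^1(\T)$. For $\omega\in X$, put $c_\omega=\int1/\omega$, and let $\Gamma$ be the circle diffeomorphism with $\Gamma(0)=0$ and $\Gamma'=1/(c_\omega\omega)$. Set
\[
f(x)=\Gamma(2\Gamma^{-1}(x)),\qquad\psi(x)=\cos(2\pi\Gamma^{-1}(x)).
\]
The map $f(\cdot+s)$ is $C^2$ and expanding, so it has a unique invariant density $h_s$. These densities are positive and uniformly Lipschitz. It follows that $\Phi_\omega(s)=\int\psi h_s$ is continuous in $(\omega,s)$. Also $h_0\circ\Gamma=c_\omega\omega$, so $\Phi_\omega(0)=0$.

For smooth $\omega$, the linear response formula gives
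\[
\Phi_\omega'(0)=-\sum_{j\ge1}\int(\psi\circ f^j)\,h_0'=-c_\omega\sum_{j\ge1}\int\cos(2\pi2^jy)\,\omega'(y)\,dy .
\]
The last sum is a linear functional of $\omega$ that is unbounded for the $C^1$ norm. Indeed, the function $\operatorname{Im}\prod_{j=1}^n(1+in^{-1/2}\cos2\pi4^jy)$ has zero mean and is bounded by $\sqrt e$. When it is substituted for $\omega'$, the sum equals $\sqrt n/2$.

Hence each of the open sets $\{\omega\in X:\Phi_\omega(s)>ns\text{ for some }s>0\}$ is dense. By Baire's theorem some $\omega$ belongs to all of them. For this $\omega$ and any $\delta>0$, the function $\delta\Phi_\omega(s)-s$ is positive at some $s>0$ and negative for $s>\delta$. So it vanishes at some $s>0$. Then $h_0$ and $h_s$ are fixed by $\mc T$, and they are distinct because $\int\psi h_s=s/\delta\ne0$.
\end{proof}

\section{Optimal Bounds on the Coupling Strength}

In this section $d=1$, $f(x)=kx\bmod1$ with an integer $k\ge2$, $P=L_f$, and
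\[
\int_\T H(x,y)\,dy=0\qquad\text{for all }x .
\]
Then $h=1$ is fixed for every $\delta$, and $T_h=f$. Since $(Pv)'=P(v')/k$, the differential is
\[
Du=P\big(u-(Vu)'\big).
\]
Let $\Lambda$ be the periodic function with $\Lambda(x)=\frac14-|x|$ on $[-\frac12,\frac12]$. Its Fourier series is $\frac2{\pi^2}\sum_{n\ge1,\,n\text{ odd}}n^{-2}\cos2\pi nx$. Therefore
\begin{equation}\label{Eq:Lambda}
P\Lambda=0\quad(k\text{ even}),\qquad P\Lambda=k^{-2}\Lambda\quad(k\text{ odd}).
\end{equation}

\subsection{Local stability}

\begin{theorem}\label{Thm:Local}
Let $\kappa_k=4k$ for even $k\ge4$, let $\kappa_k=4(k-1/k)$ for odd $k$, and let $\kappa_2=16/3$. If
\[
A:=|\delta|\sup_x\|\partial_1^2H(x,\cdot)\|_{L^1}<\kappa_k,
\]
then Lebesgue measure satisfies (a)--(c) of Theorem \ref{Thm:Main}. For $k\ge3$ this is optimal: there are smooth couplings with $\rho>1$ for which the left side of \eqref{Eq:Old} is arbitrarily close to $\kappa_k$.
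\end{theorem}

The proof rests on a sharp bound for the total oscillation along an orbit of $P$. We write $\osc w=\max w-\min w$.

\begin{lemma}\label{Lem:Osc}
For every $w\in C^1(\T,\R)$, we have $\sum_{j\ge1}\osc(P^jw)\le\frac2{\kappa_k}\|w'\|_\infty$.
\end{lemma}

\begin{proof}
Since $\|(Pw)'\|_\infty\le\|w'\|_\infty/k$, it suffices to prove that $\sum_{j\ge0}\osc(P^jw)\le2k/\kappa_k$ when $\|w'\|_\infty\le1$.

Let $I_j$ be the positively oriented arc from a minimum point of $P^jw$ to a maximum point. Replacing $w$ by $-w$ if necessary, we may assume that $|I_0|\le\frac12$. We have $\osc(P^jw)=k^{-j}\int w'\,1_{I_j}\circ f^j$. As $\int w'=0$, for every constant $c$ we get
\begin{equation}\label{Eq:Dual}
\sum_{j\ge0}\osc(P^jw)\le\int|1_{I_0}+Z-c|,\qquad Z=\sum_{j\ge1}k^{-j}\,1_{I_j}\circ f^j .
\end{equation}
Note that $0\le Z\le\frac1{k-1}$.

Let $k\ge3$ and $c=\frac1{k-1}\le\frac12$. The integrand equals $1+Z-c$ on $I_0$ and $c-Z$ elsewhere, and $1+Z-c\ge c-Z$. So the integral does not decrease when $I_0$ is enlarged to a half circle $J$. With $q=1_J-1_{J^c}$, it is therefore at most
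\[
\frac12+\int qZ=\frac12+\sum_{j\ge1}k^{-j}\int_{I_j}P^jq .
\]
The function $q$ is a translate of $\Lambda'$. By \eqref{Eq:Lambda}, $P^jq=0$ for even $k$, while for odd $k$ it is $k^{-j}$ times a translate of $q$. So the integral is at most $\frac12$ for even $k$, and at most $\frac12\sum_{j\ge0}k^{-2j}$ for odd $k$. In both cases this equals $2k/\kappa_k$.

Let $k=2$. Then $Z=Y\circ f$ with $0\le Y\le1$. Each point of $J=f(I_0)$, apart from the endpoints, has exactly one of its two preimages in $I_0$. Hence the integral in \eqref{Eq:Dual} is at most $\frac12|J|+|J^c|$ for $c=1$, and at most $|J|+\frac12|J^c|$ for $c=\frac12$. One of these two numbers is at most $\frac34=4/\kappa_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Local}]
Let $u_0\in\mc B$ be real, $u_n=D^nu_0$ and $w_n=-(Vu_n)'$. Since $\int\partial_1^2H(x,y)\,dy=0$, we may subtract any constant from $u_n$ in the formula for $w_n'$. Thus $\|w_n'\|_\infty\le\frac A2\osc u_n$. From $u_n=P^nu_0+\sum_{i<n}P^{n-i}w_i$ and Lemma \ref{Lem:Osc},
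\[
\sum_{n\le N}\osc u_n\le\sum_{n\ge0}\osc(P^nu_0)+\frac A{\kappa_k}\sum_{n\le N}\osc u_n .
\]
The first sum on the right is finite. So $A<\kappa_k$ implies that $u_n\to0$ uniformly. Applied to the real and imaginary parts of an eigenfunction, this excludes eigenvalues with $|\zeta|\ge1$. Hence $\rho<1$.

For optimality, let $k\ge3$ and $\delta>\kappa_k$, and let $\eta$ be a smooth probability density concentrated near $0$. Put
\[
w=\eta*\big(k^{-1}\Lambda(k\,\cdot)\big),\qquad\psi=\tfrac12\big(\eta-\eta(\cdot-\tfrac12)\big),\qquad H(x,y)=v(x)\psi(y),
\]
where $v'=-w$. We have $|w|\le1$, $|w'|\le1$ and $\|\psi\|_{L^1}\le1$, so the left side of \eqref{Eq:Old} is at most $\delta$. Define $\chi(z)=\sum_{j\ge1}z^j\int\psi\,P^jw$. As $\eta$ concentrates at $0$, dominated convergence and \eqref{Eq:Lambda} give
\[
\chi(1)\to\frac1{2k}\sum_{j\ge0}\big(P^j\Lambda(0)-P^j\Lambda(\tfrac12)\big)=\frac1{\kappa_k}.
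\]
So we can arrange that $\delta\chi(1)>1$. Since $\chi(0)=0$, there is $z\in(0,1)$ with $\delta\chi(z)=1$. The function $u=\sum_{j\ge1}z^jP^jw$ then satisfies $\delta\int\psi u=1$ and $Du=Pu+Pw=u/z$. Thus $\rho>1$.
\end{proof}

For $k=2$, the same construction gives $\rho>1$ for any $\delta>8$.

\subsection{Global stability}

Put $e(x)=(\cos2\pi x,\sin2\pi x)$. We treat two classes of couplings, labelled by an exponent $p$, each with its own normalised strength $\vartheta$:
\begin{align*}
p=1:&\quad\text{any $H$ of zero mean in $y$,}&&\vartheta=\frac{|\delta|\,\|\partial_1^2H\|_\infty}{4(1-1/k)};\\
p=2:&\quad H(x,y)=\langle e(x),Me(y)\rangle,\ M\in\R^{2\times2},&&\vartheta=\frac{2\pi|\delta|\,\|M\|}{1-1/k}.
\end{align*}
Here $\|M\|$ is the Euclidean operator norm.

\begin{theorem}\label{Thm:Global}
In both classes the following hold.
\begin{itemize}
\item[(i)] If $\vartheta\le1$, then $\mc T^n\phi\to1$ exponentially fast in $L^1$ for every positive $C^2$ density $\phi$.
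\item[(ii)] If $\vartheta<1$, then $\mc T^n\phi\to1$ in $L^1$ for every density $\phi$.
\item[(iii)] There are smooth couplings with $\vartheta>1$ arbitrarily close to $1$ for which the orbit of some smooth positive density does not converge to Lebesgue measure, even weakly.
\end{itemize}
\end{theorem}

There are three steps in the proof. We show how a single map acts on a family of cones, we control the map $T_\phi$ by an order parameter $r(\phi)$, and we bound $r$ on each cone. Throughout, functions and maps are lifted to $\R$, and
\[
\gamma_1=1,\qquad\gamma_2=\pi^2/3 .
\]

\begin{definition}
For $\xi\ge0$, let $\mc K_\xi$ be the set of positive continuous functions $\phi$ on $\T$ such that
\begin{equation}\label{Eq:K}
\frac1\ell\int_x^{x+\ell}\phi\le(1+\gamma_p\xi\ell^p)\sqrt{\phi(x)\phi(x+\ell)}\qquad(x\in\R,\ 0<\ell\le1).
\end{equation}
\end{definition}

This is a lower bound on the cross-ratio distortion of a primitive of $\phi$. The set $\mc K_\xi$ is a convex cone, because $\sqrt{ab}+\sqrt{a'b'}\le\sqrt{(a+a')(b+b')}$. If $\phi$ is positive and $C^2$, then the mean in \eqref{Eq:K} differs from $\sqrt{\phi(x)\phi(x+\ell)}$ by $O(\ell^2)$. So such a function belongs to some $\mc K_\xi$. Taking $\ell=1$ shows that a density $\phi\in\mc K_\xi$ satisfies
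\begin{equation}\label{Eq:Inf}
\min\phi\ge\frac1{1+\gamma_p\xi},\qquad\text{and hence}\qquad\|\phi-1\|_{L^1}\le2\gamma_p\xi .
\end{equation}

\begin{definition}
Let $1<\sigma\le k$. A $C^1$ circle map $T$ of degree $k$ is \emph{$\sigma$-admissible} if $T'\ge\sigma$ and, for all $x\in\R$ and $0<\ell\le1$, the numbers
\[
m=\frac{T(x+\ell)-T(x)}\ell,\qquad s=\frac{T'(x)+T'(x+\ell)}2
\]
satisfy
\begin{equation}\label{Eq:Adm}
s\le m+\gamma_p(k-\sigma)\ell^p,\qquad s\le(p+1)m-p\sigma .
\end{equation}
\end{definition}

All three conditions become weaker when $\sigma$ decreases.

\begin{lemma}\label{Lem:Step}
If $T$ is $\sigma$-admissible, then $L_T\mc K_\xi\subset\mc K_{\xi'}$ with $\xi'=\xi/\sigma+(k-\sigma)/\sigma^2$.
\end{lemma}

\begin{proof}
Let $\phi\in\mc K_\xi$, and put $\psi=(\phi/T')\circ T^{-1}$ on $\R$. Then $L_T\phi=\sum_{j=0}^{k-1}\psi(\cdot+j)$. As \eqref{Eq:K} is preserved by sums, it suffices to check it for $\psi$.

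Consider an interval $[Tx,Ty]$ of length $\ell'=m\ell\le1$, where $\ell=y-x\le1$. Using $\sqrt{T'(x)T'(y)}\le s$, we get
\[
\frac1{\ell'}\int_{Tx}^{Ty}\psi=\frac1{m\ell}\int_x^y\phi\le\frac sm(1+\gamma_p\xi\ell^p)\sqrt{\psi(Tx)\psi(Ty)} .
\]
The second condition in \eqref{Eq:Adm} and Bernoulli's inequality give $s\le m^{p+1}/\sigma^p$. Combining this with the first condition and with $m\ge\sigma>1$, we find
\[
\frac sm(1+\gamma_p\xi\ell^p)\le1+\gamma_p\frac{k-\sigma}m\,\ell^p+\gamma_p\xi\frac{(m\ell)^p}{\sigma^p}\le1+\gamma_p\Big(\frac{k-\sigma}{\sigma^2}+\frac\xi\sigma\Big)(\ell')^p .\qedhere
\]
\end{proof}

Define the order parameter of a density by
\[
r(\phi)=\min_{c\in\R}\|\phi-c\|_{L^1}\quad(p=1),\qquad r(\phi)=\Big|\int e\,\phi\Big|\quad(p=2).
\]
In both cases $0\le r\le1$, and $r$ is $1$-Lipschitz for the $L^1$ norm.

\begin{lemma}\label{Lem:Adm}
If $\vartheta r(\phi)\le b<1$, then $T_\phi$ is $\sigma$-admissible with $\sigma=k-(k-1)b$.
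\end{lemma}

\begin{proof}
Put $T=T_\phi$ and $B=k-\sigma=(k-1)b$.

Let $p=1$. Since $H$ has zero mean in $y$, we have $\|T''\|_\infty\le k|\delta|\,\|\partial_1^2H\|_\infty\,r(\phi)\le4B$. The trapezoid rule for a $4B$-Lipschitz function gives $|s-m|\le B\ell$, which is the first condition. The complementary arc has the same endpoints, so the mean $m'$ of $T'$ on it satisfies $|s-m'|\le B(1-\ell)$. Thus $|m-m'|\le B$. Since $\ell m+(1-\ell)m'=k$,
\[
m=k+(1-\ell)(m-m')\ge\sigma+B\ell .
\]
This gives $T'\ge\sigma$ and $s\le m+B\ell\le2m-\sigma$.

Let $p=2$. Then $T'(x)=k-B'\cos2\pi(x-x_0)$ for some $x_0$ and some $0\le B'\le B$. In particular $T'\ge\sigma$. With $t=\pi\ell\in(0,\pi]$ and a suitable $c\in[-B,B]$,
\[
s=k-c\cos t,\qquad m=k-c\,\frac{\sin t}t .
\]
The first condition follows from
\[
0\le\frac{\sin t}t-\cos t=\frac1t\int_0^t\tau\sin\tau\,d\tau\le\frac{t^2}3 .
\]
For the second, we have $3m-2\sigma-s=2B-c\,(3t^{-1}\sin t-\cos t)$. The bracket is at least $-1$. It is at most $2$ because $t-3\sin t/(2+\cos t)$ vanishes at $0$ and has derivative $(1-\cos t)^2/(2+\cos t)^2\ge0$.
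\end{proof}

\begin{lemma}\label{Lem:r}
Every density $\phi\in\mc K_\xi$ satisfies $r(\phi)\le\xi/(1+\xi)$.
\end{lemma}

\begin{proof}
For $p=1$, take $c=\min\phi$ and use \eqref{Eq:Inf}.

For $p=2$, translate so that $r=\int\phi(x)\cos2\pi x\,dx$. Put $a=\gamma_2\xi$ and $F(\ell)=\int_{-\ell/2}^{\ell/2}\phi$. By \eqref{Eq:K},
\[
F'(\ell)\ge\sqrt{\phi(-\ell/2)\phi(\ell/2)}\ge\frac{F(\ell)}{\ell(1+a\ell^2)} .
\]
Integrating from $\ell$ to $1$ and using $F(1)=1$, we get $F(\ell)\le\ell\sqrt{(1+a)/(1+a\ell^2)}$. Therefore
\[
1-F(\ell)\ge\frac{1-\ell^2}{1+a\ell^2+\ell\sqrt{(1+a)(1+a\ell^2)}}\ge\frac{1-\ell}{1+a\ell(1+\ell)/2},
\]
where we bounded the square root by $1+a(1+\ell^2)/2$.

An integration by parts gives $1-r=\int_0^1\pi\sin(\pi\ell)\,(1-F(\ell))\,d\ell$. The measure $\pi\sin(\pi\ell)(1-\ell)\,d\ell$ is a probability on $[0,1]$, and the mean of $\ell(1+\ell)/2$ under it is
\[
\frac\pi2\int_0^1(\ell-\ell^3)\sin\pi\ell\,d\ell=\frac3{\pi^2}.
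\]
By Jensen's inequality, $1-r\ge(1+3a/\pi^2)^{-1}=(1+\xi)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Global}]
(i) Let $\phi\in\mc K_\xi$ be a density. By Lemmas \ref{Lem:r} and \ref{Lem:Adm}, $T_\phi$ is $\sigma$-admissible with $\sigma=(k+\xi)/(1+\xi)$. For this value, $k-\sigma=\xi(\sigma-1)$. Lemma \ref{Lem:Step} then gives, for every $\xi\ge0$,
\[
\mc T\mc K_\xi\subset\mc K_{\xi'},\qquad\xi'=\xi\,\frac{2\sigma-1}{\sigma^2}=\xi\left[1-\Big(\frac{k-1}{k+\xi}\Big)^2\right].
\]
The bracket is less than $1$ and increases with $\xi$. By iteration and \eqref{Eq:Inf},
\[
\|\mc T^n\phi-1\|_{L^1}\le2\gamma_p\xi\left[1-\Big(\frac{k-1}{k+\xi}\Big)^2\right]^n .
\]

(ii) All the maps $T_\phi$ are now expanding, so each $\phi_n=\mc T^n\phi$ is a density. Put $\bar r=\limsup r(\phi_n)$ and fix $b\in(\vartheta\bar r,1)$. By Lemma \ref{Lem:Adm}, there is $n_0$ such that $T_{\phi_n}$ is $\sigma$-admissible for $n\ge n_0$, with $\sigma=k-(k-1)b$.

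Given $\eta>0$, choose a positive $C^2$ density $\psi_{n_0}$ with $\|\psi_{n_0}-\phi_{n_0}\|_{L^1}\le\eta$, and set $\psi_{n+1}=L_{\phi_n}\psi_n$. Then $\|\psi_n-\phi_n\|_{L^1}\le\eta$ for all $n\ge n_0$. By Lemma \ref{Lem:Step}, $\psi_n\in\mc K_{\xi_n}$ with
\[
\xi_n\to\frac{k-\sigma}{\sigma(\sigma-1)}\le\frac b{1-b}.
\]
Apply Lemma \ref{Lem:r} and \eqref{Eq:Inf} to $\psi_n$, and let $\eta\to0$. This gives
\[
\bar r\le b,\qquad\limsup\|\phi_n-1\|_{L^1}\le\frac{2\gamma_pb}{1-b}.
\]
Letting $b\downarrow\vartheta\bar r$ in the first inequality yields $\bar r=0$. We may then let $b\downarrow0$ in the second.

(iii) Consider a coupling $\delta H(x,y)=-a\,v(x)\cos2\pi y$, where $v$ is smooth, $v(0)=0$, $v'(0)=1$, and
\begin{equation}\label{Eq:Window}
1-\frac1k<a<1+\frac1k .
\end{equation}
We use the trapping mechanism of \cite{ST2} and \cite[Example 4.10]{CGT}. Since $|k(1-a)|<1$, there are a small $\eta>0$ and a short arc $I$ centred at $0$ with the following two properties. First, $\cos2\pi y\ge1-\eta$ on $I$. Second, $x\mapsto k(x-a\tau v(x))$ maps $I$ into itself for every $\tau\in[1-3\eta,1]$.

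If $\mu(I)\ge1-\eta$, then $\tau=\int\cos2\pi y\,d\mu\ge1-3\eta$, and so $\mc T\mu(I)\ge1-\eta$. The orbit of such a measure cannot converge weakly to Lebesgue measure, and $\mu$ can be given a smooth positive density.

For $p=2$, take $v(x)=\sin(2\pi x)/2\pi$, so that $\vartheta=a/(1-1/k)$. For $p=1$, let $v'$ be a mollification of $4\Lambda$, rescaled so that $v'(0)=1$. Then $\|v''\|_\infty$ can be made arbitrarily close to $4$, and $\vartheta$ arbitrarily close to $a/(1-1/k)$. In both cases, let $a\downarrow1-1/k$.
\end{proof}

\subsection{The onset of bistability for sinusoidal couplings}

\begin{example}
Let $H(x,y)=\sin2\pi x\cos2\pi y$, which belongs to the class $p=2$ with $\|M\|=1$. Since $P$ annihilates the first harmonics, $D=P$. So Lebesgue measure is locally stable for every $\delta\in\R$, by Theorem \ref{Thm:Main}. By Theorem \ref{Thm:Global}, it attracts every density when $2\pi|\delta|<1-1/k$. It fails to do so when $a=-2\pi\delta$ satisfies \eqref{Eq:Window}.

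For $k=5$, the window \eqref{Eq:Window} is the range $|5(1+2\pi\delta)|<1$ in which \cite[Example 4.10]{CGT} finds that the Dirac mass at $0$ is a second stable fixed point. We conclude that no competing attractor for densities appears at weaker coupling. The largest open interval $|\delta|<\delta_*$ of global stability is given by $\delta_*=2/(5\pi)$.
\end{example}

\begin{example}
The Kuramoto coupling $H(x,y)=\sin2\pi(y-x)$ also has $\|M\|=1$ and $D=P$. On even measures, which $\mc T$ preserves, it acts as $-\sin2\pi x\cos2\pi y$. Hence every density converges to the uniform one when $2\pi|\delta|<1-1/k$. When $1-1/k<2\pi\delta<1+1/k$, some smooth positive densities keep most of their mass in a short arc for all time. Thus, as $\delta$ increases from $0$, global stability is first lost at
\[
\delta=\frac1{2\pi}\Big(1-\frac1k\Big).
\]
\end{example}

\end{document}
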